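# Inferences on mixing probabilities and ranks without pure nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing confidence intervals for memberships in the degree-corrected mixed membership (DCMM) model need pure nodes that are separated from all other nodes. We show that a network with no pure or nearly pure node can support inference as precise as that of an oracle who knows every other parameter. The method locates the facets of the membership simplex instead of its vertices. Suppose that the fraction of nodes within distance $u$ of a facet is $u^\alpha(c+O(u^s))$ and that the average degree $d$ diverges, however slowly. Then oracle inference on a membership vector is always possible for $\alpha<2$. For $\alpha>2$ it is possible if and only if $d=o(n^{(2+2s)/(\alpha+2s)})$. In the same range we construct a confidence interval for the rank of a node that needs no multiplicity correction and has the oracle's length to first order. For Dirichlet memberships we also determine the minimax rate for the connectivity matrix, for every $d$ above a constant. It is $n^{-1/2}d^{-(2-\alpha)/4}$, $(n\log d)^{-1/2}$ or $n^{-1/2}$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$.

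## 1. Introduction

Many networks are organized around a few communities, among which each node divides its activity. The mixed membership stochastic block model [1] gives node $i$ a probability vector $\pi_i\in\mathbb R^K$, and the DCMM model [15] adds a degree parameter $\theta_i$. The usual estimators embed the nodes spectrally, so that they scatter around a simplex, and then hunt for its vertices [15, 16, 19]. Bhattacharya, Fan and Hou [3] derived the limit distribution of such an estimator of $\pi_i(k)$. They used it to build a confidence interval for the rank of $\pi_i(k)$ among all nodes.

Their theory needs a pure node in each community, a gap between the pure nodes and the rest, and an average degree much larger than $n^{1/3}$. When memberships have a continuous distribution, as in the original model [1], there are no pure nodes at all. Their rank interval is also built from $n-1$ simultaneous comparisons, which costs a critical value of order $\sqrt{\log n}$. This leaves a basic question open: how well can the membership and the rank of a node be inferred when memberships are spread continuously?

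Our answer rests on the observation that a facet of the simplex can have many nodes close to it even when no vertex does. We estimate the facets from these nodes, with an error far below the noise in any single node. This gives three results.

- **Memberships (Theorem 3).** Our estimator has the same first-order expansion as the efficient estimator of an oracle who knows all other parameters. The range of degrees in which this is possible is determined exactly, except at the exponent $\alpha=2$.
- **Ranks (Theorem 4).** Our interval is valid without any smoothness of the membership distribution away from the facets. Wherever that distribution has a positive density, the interval agrees with the oracle's to first order. The factor $\sqrt{\log n}$ disappears.
- **Connectivity (Theorem 2).** We find the minimax rate under Dirichlet memberships, with or without degree correction. For uniform memberships in a dense network it is $n^{-3/4}$.

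The results are connected with three lines of research.

1. *Mixed membership estimation.* Minimum volume identifies the model without pure nodes [4, 6, 12], and faces have been used for matrix factorization [9]. These works give no distribution theory. For the connectivity matrix, spectral and tensor methods [2, 15, 19] have error bounds of order $d^{-1/2}$ up to logarithms. That order is optimal for worst-case memberships [13, 22], while $(nd)^{-1/2}$ is attainable with many separated pure nodes [22]. Our last step adapts the one-step estimators of [26, 27], which are efficient for latent positions up to rotation.
2. *Ranking inference.* The intervals of [3, 5, 8, 20] count the items that simultaneous intervals fail to separate from the target. We estimate the number of items above a threshold directly. The ingredients are deconvolution kernels [24], Fourier counting of normal means [14], and band-limited majorants of a step [25].
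3. *Boundary estimation.* The special role of the exponent $2$ is classical for endpoints observed without noise [11, 28], and boundary exponents enter the bounds of [21] for admixtures. For uniform samples from a simplex with Gaussian noise, [18] lists the joint rate in sample size and noise level as open. Our estimating equations combine the Stein identity for the Beta law [10] with derivatives of a Laplace transform, which [23] used for other latent variable models.

In other respects our setting is narrower than that of [3] and [16]. We take $K$ fixed, the connectivity matrix well conditioned, the degrees of the same order, and the node parameters i.i.d. The tuning constants are not explicit, and we report no numerical study.

Section 2 sets up the model and the first two steps of the procedure. Sections 3 and 4 treat facet hunting and membership reconstruction. Section 5 gives the confidence intervals. Section 6 outlines the proofs, and Section 7 contains them.

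## 2. Problem Formulation

### 2.1. Model setting

The adjacency matrix $X$ is symmetric with zero diagonal. Given the node parameters, the entries $X_{ij}$, $i<j$, are independent Bernoulli variables with means
$$
H_{ij}=\theta_i\theta_j\,\pi_i^\top P\pi_j=\rho\,z_i^\top Pz_j,\qquad z_i=\theta_i\pi_i/\sqrt\rho .
$$
Here $K\ge2$ is fixed, $\rho$ is a known scale, and $d=n\rho$ is the order of the average degree. The vectors $z_i\in\mathbb R_+^K$ are i.i.d. from an unknown law $G$. We write $z$ for a generic draw and $\pi=z/\|z\|_1$. Fix constants $C_0\ge3$, $C_1>0$, $\alpha\ge0$ and $s\in(0,1]$.

**Assumption 1.** $P$ is symmetric with unit diagonal, its entries lie in $[1/C_0,C_0]$, and $\|P^{-1}\|\le C_0$. Almost surely $1/C_0\le\|z\|_1\le C_0$. Finally, $\rho\le1/(2C_0^3)$.

The next assumption takes the place of pure nodes. It says that the true simplex is the smallest one containing the memberships.

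**Assumption 2.** $G$ belongs to a fixed weakly compact set $\mathcal K$ of laws on $\{z\ge0:1/C_0\le\|z\|_1\le C_0\}$, each with the following property. The mean $\mu=\mathbb Ez$ has positive entries. Among matrices $B$ with $B\mu=\mathbf 1$ and $Bz\ge0$ almost surely, $|\det B|$ is maximized exactly by the row permutations of $\operatorname{diag}(\mu)^{-1}$.

The last assumption describes the mass near each facet. Let $z_{-k}$ be $z$ without its $k$-th entry, and put $\bar z_k=(1,z_{-k}^\top)^\top$.

**Assumption 3.** For each $k$ there are $\alpha_k\in[0,\alpha]$ and a matrix $\Sigma_k$ such that
$$
\big\|\mathbb E[\bar z_k\bar z_k^\top\,1\{z(k)\le u\}]-u^{\alpha_k}\Sigma_k\big\|\le C_1u^{\alpha_k+s},\qquad 0<u\le1 .
$$
Moreover $\|\Sigma_k\|\le C_1$, and the lower right $(K-1)\times(K-1)$ block of $\Sigma_k$ has eigenvalues at least $1/C_1$.

Let $\mathcal G(\alpha,s)$ be the class of pairs $(P,G)$ satisfying these assumptions. The exponents $\alpha_k$ are unknown.

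**Remark 1.** One choice of $\mathcal K$ is the set $\mathcal K_0$ of laws with $\mathbb P(\pi(k)\ge1-u)\ge u^{C_1}/C_1$ for all $k$ and $u\in(0,1)$. For such a law, $B\operatorname{diag}(\mu)$ must be a stochastic matrix, and Hadamard's inequality gives Assumption 2. With suitable constants, the class contains the following laws.

- Given $\theta$, the vector $\pi$ has density $g(\theta,\pi)\prod_k\pi(k)^{\alpha_k-1}$, where $g$ is bounded above and below and $s$-Hölder in $\pi$. Assumption 3 follows by integrating over $\pi(k)$ last.
- $K\ge3$, and $\pi$ is independent of $\theta$ and uniform on $\{\max_k\pi(k)\le c\}$ for some $c\in(2/K,1)$. Here $\alpha_k=s=1$ and no node is close to pure. The support is sufficiently scattered, which implies Assumption 2 by [6].
- Each community has a positive fraction of pure nodes, and $\mathbb P(0<\pi(k)\le u)=O(u^s)$. Here $\alpha_k=0$, and no gap is needed.

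For $\alpha\ge1/C_0$, let $\mathcal D(\alpha)$ be the class in which Assumption 1 holds and $\pi$ is Dirichlet with parameters $\alpha_k\in[1/C_0,\alpha]$, independently of $\theta$. This is a case of the first example, with $s=1$.

Constants depend only on $K,C_0,C_1,\alpha,s$ and $\mathcal K$. We always assume $d\ge d_0$ for a large constant $d_0$. Limits are taken as $n\to\infty$, and $O_P$ and $o_P$ statements are uniform over the class unless we say otherwise. Statements about an estimator hold after a permutation of the community labels. If a step of the procedure is undefined, its output is arbitrary.

### 2.2. Estimation procedure

Split the nodes into halves $S_1$ and $S_2$, and write $\operatorname{avg}$ for the average over $i\in S_2$. To *trim* an adjacency matrix, set to zero the rows and columns whose sums exceed $Cd$. Each $C$ in this subsection is a sufficiently large constant. Let $\hat H$ be the best rank-$K$ approximation of the trimmed $X$, with entries clipped to $[0,C_0^3\rho]$.

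- **Embedding step.** Let $\hat U$ hold the $K$ leading eigenvectors, by magnitude of eigenvalue, of the trimmed $S_1\times S_1$ block. Let $w_j$ be the projection of the $j$-th row of $\sqrt n\,\hat U$ onto the ball of radius $C$. For $i\notin S_1$ put
$$
\hat y_i=\frac1d\sum_{j\in S_1}X_{ij}w_j .
$$
This is exactly unbiased for $y_i=Mz_i$, where $M=n^{-1}\sum_{j\in S_1}w_jz_j^\top P$. Estimate $Q=M^{-\top}PM^{-1}$ by
$$
\hat Q=\hat\Gamma^{-1}\Big(\frac1{\rho|S_2|^2}\sum_{i,i'\in S_2}X_{ii'}\hat y_i\hat y_{i'}^\top\Big)\hat\Gamma^{-1},\qquad
\hat\Gamma=\operatorname{avg}\Big(\hat y_i\hat y_i^\top-\frac1{d^2}\sum_{j\in S_1}X_{ij}w_jw_j^\top\Big).
$$
- **Initialization step.** Put $\bar y=\operatorname{avg}\hat y_i$. For a small constant $\nu$, let $V^\flat$ maximize $|\det V|$ subject to
$$
\|V\|\le C,\qquad V\bar y=\mathbf 1,\qquad \operatorname{avg}\|(V\hat y_i)_-\|\le\nu,
$$
where $(\cdot)_-$ is the entrywise negative part. Multiply the rows of $V^\flat$ by positive numbers so that $V^{-\top}\hat QV^{-1}$ has unit diagonal. Call the result $V_{\rm init}$.

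The rows of $M^{-1}$ are the normals to the facets of the cone that contains the $y_i$. The matrix $V_{\rm init}$ estimates $M^{-1}$ to within a small constant. The next section refines it.

## 3. Facet Hunting

For Dirichlet memberships, every $T>0$ and all $k\ne l$,
$$
\mathbb E\big[\{\alpha_kz(l)-\alpha_lz(k)-Tz(k)z(l)\}\,e^{-Tz(k)}\big]=0 . \tag{1}
$$
Under Assumption 3 alone, the left side is $O(T^{-s})\,\mathbb Ee^{-Tz(k)}$. The weight $e^{-Tz(k)}$ selects the nodes within $1/T$ of the $k$-th facet, so the equation is sensitive to small shifts of that facet.

Equation (1) involves only the Laplace transform $L(t)=\int e^{-t^\top Mz}\,G(dz)$. Substituting $\hat y_i$ for $y_i$ would bias it badly. We use instead
$$
\hat L(t)=\operatorname{avg}\Big[\exp\Big(\tfrac12\sum_{j\in S_1}\hat H_{ij}^2c_j^2\Big)\prod_{j\in S_1}(1-X_{ij}c_j)\Big],\qquad c_j=t^\top w_j/d .
$$
For a matrix $V$ with rows $v_k^\top$, a vector $a\in\mathbb R^K$ and $\tau\in\{1,2\}$, define
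$$
f_{kl}^\tau=\frac{-a_kv_l^\top\nabla\hat L+a_lv_k^\top\nabla\hat L-\tau T\,v_k^\top(\nabla^2\hat L)v_l}{\hat L}\quad\text{evaluated at }t=\tau Tv_k .
$$
Let $\hat F_T(V,a)\in\mathbb R^{K^2+K}$ have the components
$$
f_{kl}^1\ \ (k\ne l),\qquad \sum_{l\ne k}f_{kl}^2\ \ (k\le K),\qquad T\big([V^{-\top}\hat QV^{-1}]_{kk}-1\big)\ \ (k\le K). \tag{2}
$$
The second group separates a shift of a facet from a change in its exponent. The third imposes the unit diagonal.

**Algorithm 1 (Facet hunting).** Fix a small constant $\eta$ and a large constant $T_0$. Call the numbers $T_0,2T_0,4T_0,\dots$ *scales*.

1. Put $\hat V_{T_0/2}=V_{\rm init}$.
2. For each scale $T$ in turn, let $(\hat V_T,\hat a_T)$ minimize $\|\hat F_T(V,a)\|$ over $\|V-\hat V_{T/2}\|\le\eta/T$ and $a\in[-1,\alpha+1]^K$.
3. At the final scale $T$, return $\hat V=\hat V_T$ and $\hat P=\hat V^{-\top}\hat Q\hat V^{-1}$.

**Theorem 1.** *Let the final scale satisfy $T\le\sqrt d$ and $T^\alpha\log n=o(n)$. Over $\mathcal G(\alpha,s)$,*
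$$
\|\hat VM-I\|+\|\hat P-P\|=O_P\big(T^{\alpha/2-1}n^{-1/2}+T^{-1-s}\big).
$$
*Over $\mathcal D(\alpha)$ the bound holds without the term $T^{-1-s}$.*

*Proof.* See Section 7.5.

The first term cannot be improved when $\alpha<2$ and $T\asymp\sqrt d$. Define
$$
r_n=\begin{cases}n^{-1/2}d^{-(2-\alpha)/4},&\alpha<2,\\ (n\log d)^{-1/2},&\alpha=2,\\ n^{-1/2},&\alpha>2 .\end{cases}
$$

**Theorem 2.** *The minimax rate for $P$ over $\mathcal D(\alpha)$ is $r_n$. That is, some estimator satisfies $\|\hat P-P\|=O_P(r_n)$, and for some $c>0$ and all large $n$,*
$$
\inf_{\hat P}\sup_{\mathcal D(\alpha)}\mathbb P\big(\|\hat P-P\|\ge cr_n\big)\ge\tfrac14 ,
$$
*where the norm is minimized over relabelings. The same holds without degree correction, that is, when $\|z\|_1\equiv1$ and $P$ need not have unit diagonal.*

*Proof.* See Section 7.6.

**Remark 2.** For $\alpha<2$ and an unknown law in $\mathcal G(\alpha,s)$, the same estimator has error $O_P(r_n+d^{-(1+s)/2})$. This is $o_P(d^{-1/2})$ whenever $d\to\infty$, and it is $O_P(r_n)$ once $d^{s+\alpha/2}\ge n$. We do not claim that the second term is optimal.

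## 4. Membership Reconstruction

Fix a set $\mathcal I$ of target nodes, of bounded size. From now on we condition on $(z_i)_{i\in\mathcal I}$. These may be any nonnegative vectors with $1/C_0\le\|z_i\|_1\le C_0$, and our statements are uniform in them.

Consider an oracle who knows $P$ and every $z_j$ with $j\ne i$. Put $p_j=Pz_j$ and $v_{ij}=H_{ij}(1-H_{ij})/\rho$. The oracle's Fisher information for $z_i$ is $dJ_i$, and the first-order error of its efficient estimator is $\xi_i$, where
$$
J_i=\frac1n\sum_{j\ne i}\frac{p_jp_j^\top}{v_{ij}},\qquad \xi_i=J_i^{-1}\,\frac1d\sum_{j\ne i}\frac{p_j(X_{ij}-H_{ij})}{v_{ij}} .
$$
With $g_{ik}=(e_k-\pi_i(k)\mathbf 1)/\|z_i\|_1$, the corresponding error and variance for $\pi_i(k)$ are
$$
\Delta\pi_i(k)=g_{ik}^\top\xi_i,\qquad \sigma_{ik}^2=g_{ik}^\top J_i^{-1}g_{ik}/d .
$$

To match the oracle, we learn the facets from a vanishing fraction of the nodes. Put
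$$
\kappa=\frac{2+2s}{\alpha+2s},\qquad \lambda=\{\log\min(d,n^\kappa/d)\}^{1/3},\qquad n'=\lfloor n/\lambda\rfloor,\qquad d'=n'\rho .
$$
Choose a set $S$ of $n'$ nodes outside $\mathcal I$, and let $O$ be the complement of $S\cup\mathcal I$. Run Section 2.2 and Algorithm 1 on the subnetwork $S$, with $(n',d')$ in place of $(n,d)$. Stop at the largest scale $T\le\min\{\sqrt{d'},n'^{1/(\alpha+2s)}\}$. For every $j\notin S$ compute $\hat y_j$, and put $\hat z_j=\hat V\hat y_j$ and $\hat p_j=\hat P\hat z_j$.

Let $v(h)=\bar h(1-\rho\bar h)$, where $\bar h$ is $h$ clipped to $[C_0^{-3},C_0^3]$. For $i\in\mathcal I$ put $\hat v_{ij}=v(\hat p_j^\top\hat z_i)$ and
$$
\hat J_i=\frac1n\sum_{j\in O}\frac{\hat p_j\hat p_j^\top}{\hat v_{ij}},\qquad
\tilde z_i=\hat J_i^{-1}\,\frac1d\sum_{j\in O}\frac{\hat p_jX_{ij}}{\hat v_{ij}},\qquad
\hat\pi_i=\frac{\tilde z_i}{\mathbf 1^\top\tilde z_i}.
$$

**Theorem 3.** *Let $d\to\infty$.*

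*(a) Suppose $d=o(n^\kappa)$, which is automatic when $\alpha<2$. Then over $\mathcal G(\alpha,s)$,*
$$
\hat\pi_i-\pi_i=\Delta\pi_i+o_P(d^{-1/2}),\qquad i\in\mathcal I. \tag{3}
$$

*(b) Suppose $\alpha>2$, $C_1$ is large enough, and $\mathcal K\supseteq\mathcal K_0$. For large $n$, every estimator of $\pi_i$ errs by at least $cn^{-\kappa/2}$ with probability at least $1/4$ somewhere in $\mathcal G(\alpha,s)$. No estimator satisfies (3) unless $d=o(n^\kappa)$.*

*Proof.* See Section 7.7.

The upper limit on $d$ has a simple cause. When $\alpha>2$, so few nodes lie near the facets that even their exact positions locate the facets only to within $n^{-\kappa/2}$. The oracle's error $d^{-1/2}$ keeps shrinking past that level.

## 5. Distributional Theory and Rank Inference

Define $\hat\sigma_{ik}$ by putting $\hat J_i$, $\hat\pi_i$ and $\mathbf 1^\top\tilde z_i$ in place of $J_i$, $\pi_i$ and $\|z_i\|_1$.

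**Corollary 1.** *Under the conditions of Theorem 3(a), for any communities $(k_i)_{i\in\mathcal I}$, the variables $(\hat\pi_i(k_i)-\pi_i(k_i))/\hat\sigma_{ik_i}$ converge jointly to independent standard normals, uniformly over the class.*

*Proof.* See Section 7.7.

**Example 1.** Let $q$ be the upper $\beta/2$ quantile of the standard normal law. Then $\hat\pi_i(k)\pm q\hat\sigma_{ik}$ has asymptotic coverage $1-\beta$ and the oracle's length. Whether node $i$ leans more toward community $k$ than node $j$ does can be tested with $(\hat\pi_i(k)-\hat\pi_j(k))/(\hat\sigma_{ik}^2+\hat\sigma_{jk}^2)^{1/2}$.

We turn to ranks. Let $N(t)=\#\{j\ne i:\pi_j(k)>t\}$, so that the rank of node $i$ is $R_{ik}=1+N(\pi_i(k))$. The oracle knows the function $N$. With $\pi^\circ=\pi_i(k)+\Delta\pi_i(k)$, its interval is
$$
\big[\,1+N(\pi^\circ+q\sigma_{ik}),\ 1+N(\pi^\circ-q\sigma_{ik})\,\big]. \tag{4}
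$$
To imitate (4) we need to know how many nodes exceed a threshold, but not which ones. We therefore bound the count by sums of smooth functions, and estimate those sums with almost no bias.

Let $\Psi$ be the distribution function with density proportional to $(\sin(x/4)/x)^4$, and let $\varphi(x)=(x-\sin x)/x^3$. Then $|\Psi(x)-1\{x>0\}|\lesssim(1+x^2)^{-1}$ and $\varphi(x)\asymp(1+x^2)^{-1}$. For a large constant $C_2$, the functions $\psi_\pm=\Psi\pm C_2\varphi$ therefore satisfy
$$
\psi_-(x)+\frac1{1+x^2}\le1\{x>1\},\qquad 1\{x>-1\}\le\psi_+(x)-\frac1{1+x^2}. \tag{5}
$$
Their corrections for Gaussian noise of variance $v$ are
$$
g_\pm(x;v)=\sum_{m\ge0}\frac{(-v/2)^m}{m!}\,\psi_\pm^{(2m)}(x).
$$
Put $\Omega=\sqrt{\lambda d}$. For a threshold $t$ and $j\in O$, let
$$
\hat x_j=\Omega(e_k-t\mathbf 1)^\top\hat z_j=\sum_{l\in S_1}b_lX_{jl},\qquad b_l=\frac{\Omega}{d'}(e_k-t\mathbf 1)^\top\hat Vw_l .
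$$
Estimate its variance by $\hat\varsigma_j=\sum_lb_l^2\hat H_{jl}(1-\hat H_{jl})$, with $\hat H$ computed from the whole network. Define
$$
\hat N_\pm(t)=\frac n{|O|}\sum_{j\in O}g_\pm(\hat x_j;\hat\varsigma_j)\ \pm\ \frac n{\lambda^{1/4}\sqrt d}.
$$
Round the endpoints of $\hat\pi_i(k)\pm q\hat\sigma_{ik}$ outward to multiples $t_-$ and $t_+$ of $1/\Omega$. Our interval is
$$
\hat{\mathcal C}=\big[\,1+\hat N_-(t_+),\ 1+\hat N_+(t_-)\,\big].
$$

**Theorem 4.** *Assume the conditions of Theorem 3(a).*

*(a) Uniformly over $\mathcal G(\alpha,s)$, $\ \mathbb P(R_{ik}\in\hat{\mathcal C})\ge1-\beta-o(1)$.*

*(b) Fix $(P,G,z_i)$, and suppose that the distribution function of $\pi(k)$ has derivative $f>0$ at $\pi_i(k)$. Then the endpoints of $\hat{\mathcal C}$ differ from those of (4) by $o_P(n/\sqrt d)$. Its coverage tends to $1-\beta$, and its length is $(2q+o_P(1))\,nf\sigma_{ik}$.*

*Proof.* See Section 7.8.

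**Example 2.** Node $i$ can be certified as one of the top $m$ in community $k$ when the upper endpoint of $\hat{\mathcal C}$ is at most $m$. In the setting of part (b), the length of $\hat{\mathcal C}$ is $o(n)$ as soon as $d\to\infty$. A critical value of order $\sqrt{\log n}$ would give length of order $n\min\{1,\sqrt{\log n/d}\}$.

## 6. Proof Outline

Theorem 1 follows from four lemmas. The first two describe the embedding and the starting point. Let $\mathcal F$ be generated by the latent vectors and the edges within $S_1$.

**Lemma 1.** *There is an event $\mathcal E$, with probability tending to one, on which $\|\hat H-H\|_F^2\lesssim d$ and $\|M\|+\|M^{-1}\|\lesssim1$. For $i\notin S_1$,*
$$
\mathbb E[\hat y_i\mid\mathcal F,z_i]=y_i,\qquad \mathbb E[\|\hat y_i-y_i\|^4\mid\mathcal F,z_i]\lesssim d^{-2}. \tag{6}
$$
*Moreover, $\|\hat Q-Q\|=O_P((nd)^{-1/2})$.*

**Lemma 2.** *For every $\delta>0$ there are $\nu$ and $d_0$ such that, with probability tending to one, $\|V_{\rm init}-M^{-1}\|\le\delta$ after a permutation of the rows.*

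We relabel the communities by this permutation. The bounds below hold for all $k$ at once, so the relabeling does not affect them. Bounds conditional on $\mathcal F$ are stated on the event that $M$ and $M^{-1}$ are bounded.

The third lemma controls $\hat L$ on a complex domain, which controls its derivatives as well. Let
$$
\mathbb D=\{(\zeta,u)\in\mathbb C\times\mathbb C^K:\operatorname{Re}\zeta>\tfrac12,\ |\zeta|<3,\ \|u\|<3\},\qquad
L_{k,T}(\zeta,u)=T^{\alpha_k}L\big(M^{-\top}(\zeta Te_k+u)\big).
$$
Define $\hat L_{k,T}$ in the same way from $\hat L$. Write $\|\cdot\|_{\mathbb D}$ for the norm of $L^2(\mathbb D)$, and put $\varepsilon_T=\max_k\|\hat L_{k,T}-L_{k,T}\|_{\mathbb D}$.

**Lemma 3.** *For $1\le T\le\sqrt d$,*
$$
\hat L_{k,T}-L_{k,T}=T^{\alpha_k}\operatorname{avg}\big(Z_i-\mathbb E[Z_i\mid\mathcal F]\big)+r_{k,T}.
$$
*Here $Z_i=Z_{i,k,T}$ is holomorphic and depends only on $\mathcal F$, $z_i$ and $(X_{ij})_{j\in S_1}$. Further,*
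$$
\mathbb E[\|Z_i\|_{\mathbb D}^2\mid\mathcal F,z_i]\lesssim e^{-Tz_i(k)},\qquad
\mathbb E[\|r_{k,T}\|_{\mathbb D}^21_{\mathcal E}]\lesssim\frac{T^{\alpha+2}}{n^2},\qquad
\mathbb E[\varepsilon_T^21_{\mathcal E}]\lesssim\frac{T^\alpha}n .
$$

The fourth lemma shows that the equations are well conditioned in coordinates that magnify errors by the factor $T$. Write $V=(I+U/T)M^{-1}$, $a_k=\alpha_k+b_k$ and $\omega=(U,b)$, with $a\in[-1,\alpha+1]^K$. Let $F_T$ be (2) with $L$ and $Q$ in place of $\hat L$ and $\hat Q$. Put $\bar\varepsilon_T=\varepsilon_T+T\|\hat Q-Q\|$.

**Lemma 4.** *There are constants $c,\eta_0>0$ such that the following hold for all sufficiently large $T$.*

*(i) On $\{\|U\|\le1\}$, the first two derivatives of $F_T$ in $\omega$ are bounded. If $\bar\varepsilon_T\le c$, then $\hat F_T-F_T$ and its first derivatives are $O(\bar\varepsilon_T)$ there.*

*(ii) $\|F_T(0)\|\lesssim T^{-s}$, and $F_T(0)=0$ on $\mathcal D(\alpha)$.*

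*(iii) The Jacobian $F_T'(0)$ has bounded inverse, and $\|F_T(\omega)-F_T(0)\|\ge c\|\omega\|$ when $\|U\|\le\eta_0$.*

Theorem 1 then follows by induction on the scale. Theorems 3(a) and 4 use it through the fact that the facet error is negligible next to $d^{-1/2}$.

The lower bound in Theorem 2 must deal with the dependence between the rows of $X$. We split a tilt of one facet into two parts. Nodes close to the facet are moved, which changes few edge probabilities. The remaining nodes are reweighted, which changes the law of the latent vectors only slightly.

## 7. Proofs

### 7.1. Proof of Lemma 1

We use the following result [7, 17]. Let $A$ be the adjacency matrix of a graph on $N$ nodes with independent edges and maximal edge probability $p\ge1/N$. Set to zero the rows and columns whose sums exceed a sufficiently large constant multiple of $Np$. With probability tending to one, the result is within $C\sqrt{Np}$ of $\mathbb EA$ in spectral norm.

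The matrix $H$ has rank at most $K$ and bounded diagonal. So the rank-$K$ approximation of the trimmed $X$ differs from $H$ by a matrix of rank at most $2K$ and norm $O(\sqrt d)$. Clipping only reduces the entrywise errors. Hence $\|\hat H-H\|_F^2\lesssim d$.

Next, $\mathbb Ezz^\top$ is nonsingular. Otherwise $b^\top z=0$ almost surely for some $b$ with some $b_k\ne0$. The matrices $\operatorname{diag}(\mu)^{-1}+te_kb^\top$, $t\in\mathbb R$, would then satisfy the constraints of Assumption 2 with unbounded determinant. By compactness, $\mathbb Ezz^\top\succeq cI$ and $\min_k\mu(k)\ge c$ on $\mathcal K$.

Let $Z$ have rows $z_j^\top$, $j\in S_1$. With probability tending to one its singular values are of order $\sqrt n$. Then the nonzero eigenvalues of $\rho ZPZ^\top$ have magnitude of order $d$, and every orthonormal basis of the column space of $Z$ has rows of norm $O(n^{-1/2})$. By the Davis–Kahan theorem, one such basis $U_0$ satisfies $\|\hat U-U_0\|_F\lesssim d^{-1/2}$. Projection onto a ball that contains the rows of $\sqrt nU_0$ preserves this bound. Thus $M=U_0^\top ZP/\sqrt n+O(d^{-1/2})$, which is well conditioned when $d\ge d_0$.

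The first part of (6) is immediate. The second is the fourth-moment bound for a sum of independent centered terms of size $O(1/d)$ and total variance $O(1/d)$.

Finally put $\Gamma=\operatorname{avg}y_iy_i^\top$ and $\Gamma'=\operatorname{avg}\hat y_iy_i^\top$. Given $\mathcal F$ and the latent vectors, the summands of $\hat\Gamma$ are independent, with variance $O(1/d)$ and mean
$$
y_iy_i^\top-d^{-2}\sum_jH_{ij}^2w_jw_j^\top=y_iy_i^\top+O(1/n).
$$
As $d\le n$, both $\hat\Gamma$ and $\Gamma'$ equal $\Gamma+O_P((nd)^{-1/2})$. Now condition also on the $\hat y_i$. The middle factor of $\hat Q$ has mean $\Gamma'Q\Gamma'^\top+O_P(1/n)$ and variance $\lesssim(nd)^{-1}(\operatorname{avg}\|\hat y_i\|^2)^2$. Since $\Gamma$ is well conditioned with probability tending to one, the bound on $\hat Q$ follows. ∎

### 7.2. Proof of Lemma 2

By (6) and the law of large numbers, $\bar y=M\mu+o_P(1)$, and $\operatorname{avg}\|\hat y_i-y_i\|\lesssim d^{-1/2}$ with probability tending to one. Also $\operatorname{avg}\|(Bz_i)_-\|-\mathbb E\|(Bz)_-\|=o_P(1)$ uniformly over bounded $B$, since these functions are Lipschitz in $B$.

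The matrix $\operatorname{diag}(M^{-1}\bar y)^{-1}M^{-1}$ maps $\bar y$ to $\mathbf 1$ and each $y_i$ to a nonnegative vector. It is therefore feasible once $d_0$ is large in terms of $\nu$. Hence, with probability tending to one, $B=V^\flat M$ satisfies
$$
\|B\|\lesssim1,\qquad\|B\mu-\mathbf 1\|\le\nu,\qquad\int\|(Bz)_-\|\,G(dz)\le3\nu,\qquad|\det B|\ge\frac{1-\nu}{\prod_k\mu(k)} .
$$
As $\nu\to0$, these inequalities force $B$ to approach the row permutations of $\operatorname{diag}(\mu)^{-1}$, uniformly over $\mathcal K$. Otherwise a convergent subsequence of pairs $(G,B)$ would contradict Assumption 2.

Because $P$ has unit diagonal, the diagonal of $V^{\flat-\top}\hat QV^{\flat-1}$ is then close to $(\mu(k)^2)_k$, in the same order. The rescaling multiplies the rows by the square roots of these entries. So $V_{\rm init}M$ is close to a permutation matrix. ∎

### 7.3. Proof of Lemma 3

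Assumption 3 gives $\mathbb P(z(k)\le u)\lesssim u^{\alpha_k}$ for all $u>0$. Hence, for fixed $m\ge0$ and $c>0$,
$$
\mathbb E[(Tz(k))^me^{-cTz(k)}]\lesssim T^{-\alpha_k}. \tag{7}
$$
Let $t=M^{-\top}(\zeta Te_k+u)$ with $(\zeta,u)\in\mathbb D$. Then $|c_j|\lesssim T/d$ and
$$
\sum_jH_{ij}c_j=t^\top y_i=\zeta Tz_i(k)+u^\top z_i .
$$
Put $q_i=\sum_jH_{ij}^2c_j^2$, and define $\hat q_i$ likewise from $\hat H$. Both are $O(T^2/n)=O(1)$. Let $Z_i=e^{q_i/2}\prod_j(1-X_{ij}c_j)$. Given $\mathcal F$ and $z_i$,
$$
\mathbb E|Z_i|^2\lesssim\prod_j\{1+H_{ij}(-2\operatorname{Re}c_j+|c_j|^2)\}\le\exp\{-2\operatorname{Re}t^\top y_i+O(T^2/d)\}\lesssim e^{-Tz_i(k)} .
$$
Since $|H_{ij}c_j|\lesssim T/n\to0$, expanding the logarithm gives
$$
\mathbb EZ_i=e^{q_i/2}\prod_j(1-H_{ij}c_j)=e^{-t^\top y_i}\{1+O(T^3/n^2)\}.
$$
By (7), this bias contributes $O(T^3/n^2)=O(T/n)$ to $r_{k,T}$.

The rest of $r_{k,T}$ comes from replacing $q_i$ by $\hat q_i$. We have $|\hat q_i-q_i|\lesssim(T/d)^2\rho\sqrt n\,\|\hat H_{i\cdot}-H_{i\cdot}\|$. On $\mathcal E$ this gives
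$$
\operatorname{avg}|\hat q_i-q_i|^2\lesssim T^4/(n^2d)\le T^2/n^2 .
$$
By the Cauchy–Schwarz inequality, the squared contribution is $\lesssim T^{2\alpha_k}(T^2/n^2)\operatorname{avg}|Z_i|^2$. By (7) its expectation is $O(T^{\alpha_k+2}/n^2)$.

The centered average in the lemma has second moment $O(T^{\alpha_k}/n)$, again by (7). Integrate these bounds over $\mathbb D$ and use $T^2\le n$. ∎

### 7.4. Proof of Lemma 4

Assumption 3 extends to all $u>0$ with a larger constant. We combine it with the identities
$$
e^{-tx}=\int_x^\infty te^{-tu}\,du,\qquad txe^{-tx}=\int_x^\infty t(tu-1)e^{-tu}\,du .
$$
With $\gamma_k=\int_0^\infty u^{\alpha_k}e^{-u}du$, they give
$$
t^{\alpha_k}\mathbb E[\bar z_k\bar z_k^\top e^{-tz(k)}]=\gamma_k\Sigma_k+O(t^{-s}),\qquad
t^{\alpha_k}\mathbb E[tz(k)\bar z_k\bar z_k^\top e^{-tz(k)}]=\alpha_k\gamma_k\Sigma_k+O(t^{-s}).
$$
The upper left entry of $\Sigma_k$ is bounded below, because $z$ is bounded and the lower right block is bounded below. Divide $\Sigma_k$ by this entry and write the result as
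$$
\bar\Sigma_k=\begin{pmatrix}1&m_k^\top\\ m_k&\Lambda_k\end{pmatrix}.
$$
Then $\Lambda_k\succeq cI$, and $\mathbf 1^\top m_k\ge1/C_0$ because $\|z\|_1\ge1/C_0$. Let $\mathbb E_\tau$ denote expectation under the law proportional to $e^{-\tau Tz(k)}G(dz)$. We have shown that
$$
\mathbb E_\tau[\bar z_k\bar z_k^\top]=\bar\Sigma_k+O(T^{-s}),\qquad
\mathbb E_\tau[\tau Tz(k)\bar z_k\bar z_k^\top]=\alpha_k\bar\Sigma_k+O(T^{-s}). \tag{8}
$$

*(i)* Let $U_k=U^\top e_k$, so that $\tau Tv_k=M^{-\top}(\tau Te_k+\tau U_k)$. Put
$$
D_l=-(e_l+U_l/T)^\top\partial_u,\qquad D_0=-\partial_\zeta-U_k^\top\partial_u .
$$
By the chain rule,
$$
f_{kl}^\tau=\frac{(a_kD_l-a_lT^{-1}D_0-\tau D_0D_l)\hat L_{k,T}}{\hat L_{k,T}}\quad\text{at }(\zeta,u)=(\tau,\tau U_k).
$$
These points lie in a fixed compact subset of $\mathbb D$. There, each derivative of a holomorphic function is bounded by a constant times its $L^2(\mathbb D)$ norm. The function $L_{k,T}$ is bounded on $\mathbb D$ by (7), and it is bounded below at these points by the expansions above. This proves (i) for the first two groups in (2).

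The third group of $F_T$ is $T([(I+U/T)^{-\top}P(I+U/T)^{-1}]_{kk}-1)$. Its derivatives are bounded. Replacing $Q$ by $\hat Q$ changes it and its derivatives by $O(T\|\hat Q-Q\|)$.

*(ii)* With $\tilde z=z+Uz/T$, the population version of $f_{kl}^\tau$ is
$$
\frac{\mathbb E_\tau[\{a_k\tilde z(l)-a_l\tilde z(k)-\tau T\tilde z(k)\tilde z(l)\}\,e^{-\tau U_k^\top z}]}{\mathbb E_\tau e^{-\tau U_k^\top z}} . \tag{9}
$$
At $\omega=0$ this is $\mathbb E_\tau\phi$, where $\phi=\alpha_kz(l)-\alpha_lz(k)-\tau Tz(k)z(l)$. By (7) and (8), $\mathbb E_\tau\phi$ and $\mathbb E_\tau[\phi z]$ are $O(T^{-s})$. The third group vanishes at $0$.

In the Dirichlet case put $r=z(k)+z(l)$. Then $x=z(k)/r$ is Beta$(\alpha_k,\alpha_l)$ and independent of $r$. Integration by parts gives
$$
\mathbb E[x(1-x)h'(x)+\{\alpha_k(1-x)-\alpha_lx\}h(x)]=0
$$
for smooth $h$. Take $h(x)=e^{-Trx}$ and multiply by $r$. This proves (1) for every $T$, so $F_T(0)=0$.

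*(iii)* Differentiate (9) at $0$. By (7), the derivative in the direction $\omega$ is
$$
b_k\mathbb E_\tau z(l)-\tau\mathbb E_\tau[z(l)\,U_k^\top z]-\tau\operatorname{Cov}_\tau(\phi,U_k^\top z)+O(\|\omega\|/T).
$$
The covariance is $O(T^{-s}\|\omega\|)$ by the proof of (ii). Let $u_k$ be $U_k$ without its $k$-th entry. Up to $O(T^{-s}\|\omega\|)$, the three groups of $F_T'(0)\omega$ are
$$
b_km_k-\Lambda_ku_k,\qquad \mathbf 1^\top(b_km_k-2\Lambda_ku_k),\qquad -2(PU)_{kk}.
$$
Twice the sum of the entries of the first, minus the second, is $b_k\mathbf 1^\top m_k$. This determines $b_k$. The first group then determines $u_k$, and the third determines $U_{kk}$ because $P_{kk}=1$. Each of these steps has bounded norm, so $F_T'(0)^{-1}$ is bounded for large $T$.

Since $F_T$ is affine in $b$, part (i) gives $F_T(\omega)-F_T(0)=F_T'(0)\omega+O(\|U\|\|\omega\|)$. Take $\eta_0\le1$ small. ∎

### 7.5. Proof of Theorem 1

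There are $O(\log n)$ scales. By Lemmas 1 and 3, the maximum of $\bar\varepsilon_T$ over them is $o_P(1)$. Choose $\eta$ so that $2\eta\|M\|\le\eta_0$ on $\mathcal E$.

Suppose that $\|\hat V_{T/2}-M^{-1}\|\le\eta/(2T)$. Then $\omega=0$ is feasible at scale $T$, and every feasible point has $\|U\|\le\eta_0$. The minimizer $\hat\omega_T$ satisfies $\|\hat F_T(\hat\omega_T)\|\le\|\hat F_T(0)\|$. Lemma 4 therefore gives
$$
\|\hat\omega_T\|\lesssim\bar\varepsilon_T+\|F_T(0)\|. \tag{10}
$$
If $T_0$ is large and $\bar\varepsilon_T$ is small, this implies $\|\hat V_T-M^{-1}\|\le\eta/(4T)$, which is the hypothesis at the next scale. Lemma 2 with $\delta=\eta/(2T_0)$ starts the induction.

So (10) holds at all scales with probability tending to one. At the final scale, $\bar\varepsilon_T=O_P(T^{\alpha/2}n^{-1/2})$ and $\|\hat VM-I\|\lesssim\|\hat\omega_T\|/T$. Lemma 4(ii) gives the bound for $\hat V$. Finally,
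$$
\|\hat P-P\|\lesssim\|\hat VM-I\|+\|\hat Q-Q\|,\qquad (nd)^{-1/2}\le T^{-1}n^{-1/2}. \qquad\blacksquare
$$

### 7.6. Proof of Theorem 2

**Upper bound.** For $\alpha<2$, apply Theorem 1 with the largest scale $T\le\sqrt d$. For $\alpha>2$, take $T=T_0$.

For $\alpha=2$, let $\hat V$ be the average of $\hat V_T$ over the $m\asymp\log d$ scales $T\le d^{1/4}$. By (10), $\hat\omega_T=O(\bar\varepsilon_T)$. This point is interior to the feasible set, and $\hat F_T'(\hat\omega_T)=F_T'(0)+O(\bar\varepsilon_T)$ is invertible. Stationarity of $\|\hat F_T\|^2$ forces $\hat F_T(\hat\omega_T)=0$. Hence
$$
\hat\omega_T=-F_T'(0)^{-1}\hat F_T(0)+O(\bar\varepsilon_T^2).
$$
Up to $O(\bar\varepsilon_T^2)$, the vector $\hat F_T(0)$ is a bounded, $\mathcal F$-measurable linear function of $T(\hat Q-Q)$ and the differences $\hat L_{k,T}-L_{k,T}$.

Insert the decomposition of Lemma 3, divide by $T$, and average over the scales. All terms other than the centered averages total $O_P((nd)^{-1/2}+d^{1/4}/n)=O_P(r_n)$. For the centered averages with index $k$, apply Minkowski's inequality given $z_i$, and then (7). Their combined variance is at most a constant times
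$$
\frac1{nm^2}\,\mathbb E\Big(\sum_TT^{\alpha_k-1}e^{-Tz(k)/2}\Big)^2\lesssim\frac1{nm^2}\sum_{T'\le T}\frac{T'^{\,\alpha_k-1}}T\le\frac1{nm^2}\sum_{T'\le T}\frac{T'}T\lesssim\frac1{nm}.
$$
This is $O(r_n^2)$.

**A perturbation.** Let $P_0=(I+\mathbf 1\mathbf 1^\top)/2$. Let $G$ have density $h_0(\|z\|_1)^2\prod_kz(k)^{\alpha-1}$, with $h_0$ smooth and supported in $[1/2,2]$. Then $(P_0,G)\in\mathcal D(\alpha)$. For small $\epsilon$ put
$$
A=I+\epsilon(e_1-e_2)e_2^\top,\qquad D=\operatorname{diag}\big(1,(1-\epsilon+\epsilon^2)^{-1/2},1,\dots,1\big),\qquad B=AD .
$$
The matrix $P_1=B^\top P_0B$ satisfies Assumption 1, and its $(1,2)$ entry is $\frac12+\frac34\epsilon+O(\epsilon^2)$. Write $BG$ for the image of $G$ under $B$. The pairs $(P_1,G)$ and $(P_0,BG)$ give the same law for the network.

Under $G$, the ratio $x=z(1)/(z(1)+z(2))$ has the Beta$(\alpha,\alpha)$ density $p$. It is independent of $(z(1)+z(2),z(3),\dots,z(K))$. The map $A$ fixes these other coordinates and sends $x$ to $x+\epsilon(1-x)$.

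Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $h\le1/4$ and small $\epsilon/h$, define two more maps acting on $x$ alone:
$$
\Phi(x)=x+\epsilon(1-x)\chi(x/h),\qquad
\Xi(x)=A^{-1}\Phi(x)=x-\frac{\epsilon(1-x)\{1-\chi(x/h)\}}{1-\epsilon}.
$$
The map $\Xi$ is a diffeomorphism of $[0,1]$ and is the identity on $[0,h]$. For $x>h$, each of $\Xi/x$, $(1-\Xi)/(1-x)$ and $\Xi'$ is $1+O(\epsilon/x)$. So the density $\varrho$ of $\Xi G$ with respect to $G$ satisfies
$$
|\varrho(x)-1|\lesssim(\epsilon/x)\,1\{x>h\}. \tag{11}
$$

**Lower bound.** Keep $P_0$ fixed and change the latent law from $BG$ to $AG$, then to $\Phi G$, then to $G$. Let $\mathsf H$ denote Hellinger distance. The smoothness of $h_0$ and (11) give
$$
\mathsf H^2(BG,AG)=\mathsf H^2(DG,G)\lesssim\epsilon^2,\qquad
\mathsf H^2(AG,\Phi G)=\mathsf H^2(G,\Xi G)\lesssim\epsilon^2\int_h^1x^{\alpha-3}dx .
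$$
For these two changes, the squared total variation distance between the network laws is $O(n\mathsf H^2)$, by data processing.

For the third change, couple the latent vectors as $z_i$ and $\Phi(z_i)$. The probability $H_{ij}$ changes by $O(\rho\epsilon)$, and only if $x_i\le2h$ or $x_j\le2h$. Since $H_{ij}\asymp\rho$ and $H_{ij}\le1/2$, convexity bounds the Kullback–Leibler divergence between the network laws by $O(nd\,\epsilon^2h^\alpha)$.

Take $h=d^{-1/2}$. The squared total variation distance between the network laws under $(P_0,G)$ and $(P_1,G)$ is then at most a constant times
$$
n\epsilon^2\Big(1+\int_h^1x^{\alpha-3}dx+dh^\alpha\Big)\asymp\epsilon^2/r_n^2 .
$$
For $\epsilon=cr_n$ with $c$ small, $\epsilon/h$ is small and the distance is at most $1/2$. Every relabeling of $P_1$ is at least $\epsilon/2$ away from $P_0$. Le Cam's two-point argument gives the lower bound.

**No degree correction.** For the lower bound, take $\|z\|_1\equiv1$ and $D=I$. The $(1,2)$ entry of $P_1$ is then $\frac12+\frac\epsilon2$.

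For the upper bound, note that $y_i^\top M^{-\top}\mathbf 1=1$ for every $i$. By Section 7.1,
$$
\hat m:=\hat\Gamma^{-1}\bar y=M^{-\top}\mathbf 1+O_P((nd)^{-1/2}).
$$
In the initialization, rescale the rows so that $V^\top\mathbf 1=\hat m$. The factors are again close to the $\mu(k)$, so Lemma 2 holds. Replace the third group in (2) by $T(V^\top\mathbf 1-\hat m)$. Its population version is $M^{-\top}U^\top\mathbf 1$, which again determines the diagonal of $U$ from its other entries. The unit diagonal was used nowhere else. ∎

### 7.7. Proof of Theorem 3 and Corollary 1

**Part (a).** Let $\delta=\|\hat VM-I\|+\|\hat P-P\|$. The choice of $T$ and Theorem 1 give
$$
\delta=O_P(T^{-1-s})=O_P\big(d'^{-(1+s)/2}+n'^{-\kappa/2}\big).
$$
Since $\lambda\to\infty$ more slowly than any power of $d$ or of $n^\kappa/d$, it follows that
$$
\sqrt{\lambda d}\;\delta=o_P(1). \tag{12}
$$
The definition of $\tilde z_i$ gives the identity
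$$
\hat J_i(\tilde z_i-z_i)=\frac1d\sum_{j\in O}\frac{\hat p_j(X_{ij}-H_{ij})}{\hat v_{ij}}+\frac1n\sum_{j\in O}\frac{\hat p_j\,(p_j-\hat p_j)^\top z_i}{\hat v_{ij}} . \tag{13}
$$

Condition on the latent vectors and edges within $S$, and on the edges from $\mathcal I$ to $S$. We may assume that $M$, $\hat V$, $\hat P$ and $\hat z_i$ are bounded, and we have $\hat z_i-z_i=o_P(1)$. The pairs $(z_j,\hat p_j)$, $j\in O$, are i.i.d. By (6),
$$
\mathbb E[\hat p_j\mid z_j]=p_j+O(\delta),\qquad \mathbb E\|\hat p_j-p_j\|^2\lesssim\delta^2+1/d' .
$$
The function $1/v$ is bounded and Lipschitz, and $p_j$ is bounded. Therefore
$$
\|\hat p_j/\hat v_{ij}-p_j/v(p_j^\top\hat z_i)\|\lesssim\|\hat p_j-p_j\| .
$$
Making this replacement in the second sum of (13) costs $O_P(\delta^2+1/d')$. What remains is an average of i.i.d. terms with mean $O(\delta)$. So the second sum is
$$
O_P\big(\delta+1/d'+(nd')^{-1/2}\big)=o_P(d^{-1/2}).
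$$

The same bounds give $\hat J_i=J_i+o_P(1)$ and $n^{-1}\sum_{j\in O}\|\hat p_j/\hat v_{ij}-p_j/v_{ij}\|^2=o_P(1)$. The weights in the first sum of (13) use only edges with an endpoint in $S$. Given the latent vectors, they are independent of $(X_{ij})_{j\in O}$. Replacing them by $p_j/v_{ij}$ therefore changes the sum by a centered term with conditional variance $o_P(1/d)$. Adding the missing terms $j\notin O$ changes it by a centered term with variance $O(1/(\lambda d))$.

Since $J_i\succeq cI$ with probability tending to one, $\tilde z_i-z_i=\xi_i+o_P(d^{-1/2})$. The delta method gives (3).

**Corollary 1.** We have $\|g_{ik}\|\asymp1$, so $\sigma_{ik}\asymp d^{-1/2}$ with probability tending to one, and $\hat\sigma_{ik}/\sigma_{ik}\to1$ in probability. Given the latent vectors, $\Delta\pi_i(k)$ is a sum of independent centered terms of size $O(1/d)$, with variance $\sigma_{ik}^2$. Two targets share only one edge, which is negligible. Apply the Berry–Esseen theorem.

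**Part (b).** Use the perturbation of Section 7.6 with $h=cn^{-1/(\alpha+2s)}$ and $\epsilon=h^{1+s}\asymp n^{-\kappa/2}$. Put $G_1=B^{-1}\Phi G=D^{-1}\Xi G$.

We first check that $(P_1,G_1)\in\mathcal G(\alpha,s)$. The scaling by $D^{-1}$ only changes constants, so consider $\Xi G$. It lies in $\mathcal K_0$ because $\varrho\ge1/2$. Let $r=z(1)+z(2)$, and note that $\mathbb Er^{-\alpha-1}<\infty$ because $\alpha>1$.

- For the first facet, (11) gives $|\varrho-1|\lesssim x^s$. The expectation in Assumption 3 changes by at most $C\,\mathbb E[x^s1\{x\le u/r\}]\lesssim u^{\alpha+s}$.
- For the second facet, $\Xi$ is affine on $[2h,1]$, so $|\varrho(x)-\varrho(1)|\lesssim1-x$. The same bound shows that the expansion holds with $\Sigma_2$ multiplied by $\varrho(1)=1+O(\epsilon)$.
- For the other facets, $x$ is independent of the remaining coordinates and enters only through its first two moments. These change by $O(\epsilon)$.

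Next, a change of variables gives
$$
\mathsf H^2(\Phi G,G)\lesssim\int_0^\epsilon p+\int_0^{2h}\Big(\sqrt p-\sqrt{(p\circ\Phi)\,\Phi'}\Big)^2\lesssim\epsilon^\alpha+\epsilon^2\int_\epsilon^{2h}x^{\alpha-3}dx\lesssim\epsilon^2h^{\alpha-2},
$$
where the last step uses $\alpha>2$. The right side equals $h^{\alpha+2s}$, which is a small multiple of $1/n$.

Fix a probability vector $z^\circ$ with distinct positive entries. Compare the model $(P_0,G)$ with targets at $z^\circ$ to the model $(P_1,G_1)$ with targets at $B^{-1}z^\circ$. The ratio $\pi_i(1)/\pi_i(2)$ differs between them by at least $\epsilon/2$. So the two membership vectors are at distance of order $\epsilon$, and relabeling cannot bring them closer.

Put $u_j=z_j$ in the first model and $u_j=Bz_j$ in the second. Given $(u_j)$, the network has the same law in both. For small $c$, the two laws of $((u_j),X)$ are therefore within $1/2$ in total variation. This proves the first claim.

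As functions of $((u_j),X)$, the oracle errors in the two models are $\xi_i$ and $B^{-1}\xi_i$. Hence the two versions of $\Delta\pi_i$ differ by $O(\epsilon\|\xi_i\|)=o_P(d^{-1/2})$. Suppose that an estimator satisfies (3) in both models. We may take the labels to agree, since the entries of $z^\circ$ are distinct. Two events whose probabilities tend to one under the respective laws must intersect. Subtracting the two expansions on the intersection gives $\epsilon=o(d^{-1/2})$, that is, $d=o(n^\kappa)$. ∎

### 7.8. Proof of Theorem 4

We repeatedly use the inequality
$$
\{1+(x+y)^2\}^{-1}\le2(1+y^2)(1+x^2)^{-1}. \tag{14}
$$

**The kernels.** The functions $\Psi'$ and $\varphi$ are entire, and at $x+\mathrm iy$ they are $O(e^{|y|}/(1+x^2))$. Cauchy's estimate on a circle of radius $m$ gives $|\psi_\pm^{(m)}(x)|\lesssim2^m/(1+x^2)$ for $m\ge1$. Dropping the subscript $\pm$, we obtain
$$
|\partial_vg|+\sum_{m=1}^3|\partial_x^mg|\lesssim\frac{e^{2v}}{1+x^2}. \tag{15}
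$$
For a standard normal $Y$, termwise Taylor expansion gives
$$
\mathbb Eg(x+\sqrt vY;v)=\sum_{m,m'}\frac{(-v/2)^m(v/2)^{m'}}{m!\,m'!}\,\psi^{(2m+2m')}(x)=\psi(x).
$$

**One threshold.** Condition on all latent vectors and on the edges within $S$, and assume that $\hat V$ is bounded. Fix a bounded $t$. The variables $\hat x_j$, $j\in O$, are independent, with means $x_j=\Omega(e_k-t\mathbf 1)^\top\hat VMz_j$. Let $\varsigma_j$ be their variances, and put $W=\sum_{j\in O}(1+x_j^2)^{-1}$.

We have $|b_l|\lesssim\lambda^{3/2}d^{-1/2}$ and $\varsigma_j,\hat\varsigma_j\lesssim\lambda^2$. Since $\lambda^2\le(\log d)^{2/3}$, both $e^{O(\lambda^2)}$ and all fixed moments of $\hat x_j-x_j$ are at most $d^{o(1)}$. Three bounds now follow from (14) and (15).

- Replace the summands of $\hat x_j-x_j$ one at a time by Gaussians with the same variance. Their third absolute moments total at most $d^{-1/2+o(1)}$. Hence $|\mathbb Eg(\hat x_j;\varsigma_j)-\psi(x_j)|\le d^{-1/2+o(1)}/(1+x_j^2)$.
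- The mean value theorem gives $\operatorname{Var}g(\hat x_j;\varsigma_j)\le d^{o(1)}/(1+x_j^2)$.
- When $\|\hat H-H\|_F^2\lesssim d$, we have $\sum_j(\hat\varsigma_j-\varsigma_j)^2\le nd^{-1+o(1)}$. On this event, by the Cauchy–Schwarz inequality, $\sum_j|g(\hat x_j;\hat\varsigma_j)-g(\hat x_j;\varsigma_j)|$ has expectation at most $d^{o(1)}\sqrt{Wn/d}$.

Since $n\ge d$, the total expected error on that event is at most
$$
d^{o(1)}\big(Wd^{-1/2}+\sqrt{Wn/d}\big)\le d^{-1/8+o(1)}\big(W+nd^{-3/4}\big).
$$
By Markov's inequality, except with probability $d^{-1/8+o(1)}$ on that event,
$$
\Big|\sum_{j\in O}g_\pm(\hat x_j;\hat\varsigma_j)-\sum_{j\in O}\psi_\pm(x_j)\Big|\le W+nd^{-3/4}. \tag{16}
$$
With probability tending to one, $t_-$ and $t_+$ are among the $O(\lambda)$ multiples of $1/\Omega$ within $\sqrt{\lambda/d}$ of $\pi_i(k)$. A union bound gives (16) at both.

**Coverage.** By (12), $x_j=\Omega\|z_j\|_1(\pi_j(k)-t)+o_P(1)$ uniformly in $j$ and $t$. So with probability tending to one,
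$$
1\{x_j>1\}\le1\{\pi_j(k)>t\}\le1\{x_j>-1\}.
$$
Put $N_O(t)=\frac n{|O|}\#\{j\in O:\pi_j(k)>t\}$ and $s_n=n/(\lambda^{1/4}\sqrt d)$. Since $nd^{-3/4}=o(s_n)$, (5) and (16) give
$$
\hat N_-(t_+)\le N_O(t_+)-s_n/2,\qquad \hat N_+(t_-)\ge N_O(t_-)+s_n/2 .
$$
The memberships outside $\mathcal I$ are i.i.d., and only $O(n/\lambda)$ nodes lie outside $O$. Hence
$$
R_{ik}-1-N_O(\pi_i(k))=O_P\big(\sqrt{n/\lambda}\big)=o_P(s_n).
$$
The function $N_O$ is nonincreasing. So, outside an event of vanishing probability, $\pi_i(k)\in[t_-,t_+]$ implies $R_{ik}\in\hat{\mathcal C}$. Corollary 1 now proves (a).

**Length.** Write $t_0=\pi_i(k)$. For fixed $u$, differentiability and Chebyshev's inequality give
$$
N_O(t_0+u/\sqrt d)-N_O(t_0)=-(fu+o_P(1))\,n/\sqrt d . \tag{17}
$$
By monotonicity this holds uniformly for bounded $u$. The same is true with $N$ in place of $N_O$.

By (16) and the definition of $\psi_\pm$, at $t=t_\pm$ we have $|\hat N_\pm(t)-N_O(t)|\lesssim W+s_n$, where
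$$
W\asymp\sum_{j\in O}\{1+\lambda d\,(\pi_j(k)-t)^2\}^{-1}.
$$
Fix $\eta'>0$ and suppose $|t-t_0|\le C/\sqrt d$. By (17), the nodes with $|\pi_j(k)-t|\le\eta'/\sqrt d$ contribute at most $(2f\eta'+o_P(1))\,n/\sqrt d$ to this sum. The other nodes contribute at most
$$
\frac{C'}{\lambda}\sum_{j\in O}\{1+d\,(\pi_j(k)-t_0)^2\}^{-1}=O_P\Big(\frac n{\lambda\sqrt d}\Big),
$$
where $C'$ depends on $C$ and $\eta'$, and we used $\mathbb P(|\pi(k)-t_0|\le x)=O(x)$. Since $\eta'$ is arbitrary, $W=o_P(n/\sqrt d)$.

By (3), $t_\pm=\pi^\circ\pm q\sigma_{ik}+o_P(d^{-1/2})$. Hence the endpoints of $\hat{\mathcal C}$ and those of (4) both equal
$$
R_{ik}-nf\{\Delta\pi_i(k)\pm q\sigma_{ik}\}+o_P(n/\sqrt d).
$$
This gives the stated length. The limiting coverage follows from the asymptotic normality of $\Delta\pi_i(k)/\sigma_{ik}$. ∎
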